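\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Uniformity without uniformization]{Uniformity and Gromov hyperbolicity without uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhou recently characterized locally compact uniform metric spaces by Gromov hyperbolicity, a visual property, and the relative quasisymmetry of the natural map on the Gromov closure. We give a short proof of this quantitative characterization that treats bounded and unbounded spaces together. Necessity comes from one estimate for Gromov products, and sufficiency from the triangle inequality for a visual metric. No conformal deformation or hyperbolic filling is used. We also give a brief verification of Zhou's counterexample to a question of Herron, Shanmugalingam and Xie.
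\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Gromov hyperbolicity and uniformity}
Gromov \cite{Gr} described negative curvature in the large by an inequality involving four points. Uniform domains, which go back to Martio and Sarvas \cite{MS}, are defined by the existence of short curves that keep away from the boundary. The quasihyperbolic metric $k$ links the two notions. Gehring and Osgood \cite{GO} recognized uniform domains by the growth of $k$, and Bonk, Heinonen and Koskela \cite{BHK} proved that $k$ is Gromov hyperbolic on every locally compact uniform space.

\subsection{Uniformity from Gromov hyperbolicity}
Conversely, a Gromov hyperbolic domain is often uniform as soon as the natural map from its Gromov boundary to its metric boundary is quasim\"obius. Results of this kind are due to Bonk, Heinonen and Koskela \cite{BHK} in $\mathbb R^n$, to V\"ais\"al\"a \cite{Va} in Banach spaces, and to Herron, Shanmugalingam and Xie \cite{HSX} in annular quasiconvex spaces. Question 11.1 of \cite{HSX} asks whether a proper quasiconvex ambient space suffices. Zhou \cite{Zh} showed that it does not.

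\begin{thm}[\cite{Zh}]\label{T1}
Some compact geodesic space $Y$ contains a rectifiably connected open set $X$, with nonempty boundary, that is not uniform although $(X,k)$ is Gromov hyperbolic and the natural map $\partial_k^*X\to\partial X$ exists and is a bilipschitz bijection for a visual metric.
\end{thm}

Zhou also found conditions that do characterize uniformity, and these are our main subject. From now on $(X,d)$ is a locally compact, rectifiably connected, incomplete metric space. The terminology is recalled in Sections \ref{S2} and \ref{S3}.

\begin{thm}[\cite{Zh}]\label{T2}
The space $X$ is bounded and $A$-uniform if and only if
\begin{enumerate}
\item $X$ is locally $(\lambda,Q)$-quasiconvex;
\item $\diam X\le C\dist(w,\partial X)$ for some $w\in X$;
\item $(X,k)$ is $\delta$-hyperbolic and $K$-BoS-visual with respect to $w$;
\item there is a natural map $(X_k^*,k_{w,\varepsilon})\to(\overline X,d)$, and it is relatively $\eta$-quasisymmetric.
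\end{enumerate}
The data $\lambda,Q,C,\delta,K,\varepsilon,\eta$ can be chosen in terms of $A$ alone, and $A$ in terms of these data alone.
\end{thm}

\begin{thm}[\cite{Zh}]\label{T3}
The space $X$ is unbounded and $A$-uniform if and only if
\begin{enumerate}
\item $X$ is locally $(\lambda,Q)$-quasiconvex;
\item $(X,k)$ is $\delta$-hyperbolic and $K$-roughly starlike with respect to a point $\xi\in\partial_k^*X$;
\item there is a natural map sending $\xi$ to $\infty$, and it is relatively $\eta$-quasisymmetric as a map $(X_k^*\setminus\{\xi\},k_{b,\varepsilon})\to(\overline X,d)$, where $b=b_{\xi,w}$ is the Busemann function with base point $w\in X$.
\end{enumerate}
The dependence of the constants is as in Theorem \ref{T2}.
\end{thm}

The further results of \cite{Zh} on Teichm\"uller's displacement property are not considered here.

\subsection{The method and earlier work}
In \cite{Zh}, necessity is obtained by passing through Ibragimov's metric \cite{Ib}, hyperbolic approximations of the boundaries, and extension theorems for boundary maps. Sufficiency is obtained by deforming $(X,k)$ into a second uniform space, using the uniformization theorems of \cite{BHK} and \cite{ZPR}, and applying necessity to that space.

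Our proof stays in $X$, and its two directions do not depend on each other. For necessity, we compute Gromov products from the point of a geodesic that is farthest from the boundary. The resulting estimate, Lemma \ref{key}, gives hyperbolicity, the natural map and its relative quasisymmetry. For sufficiency, we view two points from one boundary point and read off the Gehring--Osgood inequality for $k$. We quote only the existence of quasihyperbolic geodesics and the basic facts on hyperbolic spaces stated in Section \ref{S3}.

Several ingredients have earlier sources. Lemma \ref{GO} is the theorem of Gehring and Osgood \cite{GO}, known in metric spaces from \cite[Theorem 2.10]{BHK} and \cite[Theorem 3.1]{BH}. We include a short version of the standard argument. Hyperbolicity and rough starlikeness of uniform spaces were proved in \cite[Theorem 3.6]{BHK} and \cite{ZPR}, and the natural map was shown to be relatively quasim\"obius for Banach space domains in \cite{Va}. Comparisons of a Gromov product with the distance to a highest or middle point of a geodesic are familiar once hyperbolicity is known; see \cite[Chapter 3]{BHK} and \cite{GW}. Here such a comparison is established first, and hyperbolicity follows from it. Our function $\rho$ is a variant of the one used in \cite{BS,Ib}. The chain of points in Section \ref{S5} is the usual device for obtaining power quasisymmetry on connected spaces \cite{TV}, which is also used in \cite{Zh}. The space in Theorem \ref{T1} is Zhou's.

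\subsection{Overview}
Sections \ref{S2} and \ref{S3} fix the terminology, and the latter ends with the proof of Theorem \ref{T1}. Necessity in Theorems \ref{T2} and \ref{T3} is proved in Section \ref{S4}, and sufficiency in Section \ref{S5}.

\section{Preliminaries}\label{S2}

\subsection{Notation}
The symbols $\wedge$ and $\vee$ denote minimum and maximum. We write $s\lesssim t$ for $s\le O(1)\,t$, $s\asymp t$ for $s\lesssim t\lesssim s$, and $s\doteq t$ for $s=t+O(1)$. Implied constants depend only on the constants in the hypotheses.

\subsection{Metric geometry}
Let $\overline X$ be the completion of $X$, let $\partial X=\overline X\setminus X$, and put $d(x)=\dist(x,\partial X)$. This function is $1$-Lipschitz, and it is positive on $X$ by local compactness. Length in the metric $d$ is denoted by $\ell$.

The space $X$ is \emph{$A$-uniform} if any $x,y\in X$ are the ends of an arc $\gamma$ with
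\[
\ell(\gamma)\le A\,d(x,y),\qquad \ell(\gamma[x,z])\wedge\ell(\gamma[z,y])\le A\,d(z)\quad(z\in\gamma).
\]
It is \emph{locally $(\lambda,Q)$-quasiconvex} if, for every $x\in X$, any $y,z\in B(x,\lambda d(x))$ can be joined in $X$ by a curve of length at most $Q\,d(y,z)$. An $A$-uniform space is locally $(1/2,A)$-quasiconvex.

The \emph{quasihyperbolic distance} $k(x,y)$ is the infimum of $\int_\gamma|dz|/d(z)$ over rectifiable curves from $x$ to $y$. If $X$ is locally quasiconvex, then $(X,k)$ is proper and geodesic and has the topology of $(X,d)$ \cite[Proposition 2.8]{BHK}. We write $[x,y]$ for a $k$-geodesic, allowing $x=y$. With $ds_k$ denoting quasihyperbolic arc length, the definition gives
\begin{equation}\label{basic}
\Big|\log\frac{d(x)}{d(y)}\Big|\le k(x,y),\qquad \ell([x,y])=\int_{[x,y]}d(z)\,ds_k .
\end{equation}
A \emph{summit} of $[x,y]$ is a point at which $d(\cdot)$ attains its maximum on $[x,y]$.

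For $x,y\in\overline X$ put
\[
\rho(x,y)=d(x,y)\vee d(x)\vee d(y).
\]
This function is continuous and satisfies the triangle inequality. It equals $d(x,y)$ if $x$ or $y$ lies in $\partial X$.

\section{Gromov hyperbolic spaces}\label{S3}

\subsection{Gromov hyperbolicity}
Let $(x|y)_w=\frac12\big(k(x,w)+k(y,w)-k(x,y)\big)$. The space $(X,k)$ is \emph{$\delta$-hyperbolic} if
\begin{equation}\label{hyp}
(x|y)_w\ge(x|z)_w\wedge(z|y)_w-\delta
\end{equation}
for all $x,y,z,w\in X$. In any metric space, if \eqref{hyp} holds for one $w$ and all $x,y,z$, then it holds for every $w$ with $2\delta$ in place of $\delta$ \cite[Section 2.1]{BuSc}.

A \emph{Gromov sequence} is one with $(x_i|x_j)_w\to\infty$. Two such sequences are equivalent if $(x_i|y_i)_w\to\infty$. The classes form the Gromov boundary $\partial_k^*X$, and in $X_k^*=X\cup\partial_k^*X$ each class is the limit of its sequences.

Put $\partial'X=\partial X$ if $X$ is bounded, and $\partial'X=\partial X\cup\{\infty\}$ otherwise. A \emph{natural map} is a continuous extension $\varphi:X_k^*\to X\cup\partial'X$ of the identity that takes $\partial_k^*X$ into $\partial'X$.

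\subsection{Visual metrics and relative quasisymmetry}
Let $(X,k)$ be $\delta$-hyperbolic. We use one notation for two cases.

In the case of Theorem \ref{T2}, let $b=k(w,\cdot)$ and $Z=X_k^*$, and require $e^{\varepsilon\delta}\le2$.

In the case of Theorem \ref{T3}, let $b=b_{\xi,w}$ and $Z=X_k^*\setminus\{\xi\}$, and require $e^{22\varepsilon\delta}\le2$. The property of the Busemann function that we need is \cite[Lemma 3.1.1]{BuSc}:
\begin{equation}\label{bus}
\limsup_{n\to\infty}\big|b(x)-k(x,u_n)+k(w,u_n)\big|\le2\delta\qquad(x\in X,\ \{u_n\}\in\xi).
\end{equation}

In both cases put $(x|y)_b=\frac12\big(b(x)+b(y)-k(x,y)\big)$. The standard chain construction gives a metric $\sigma$ on $X$, called $k_{w,\varepsilon}$ in the first case and $k_{b,\varepsilon}$ in the second, such that
\begin{equation}\label{vis}
\tfrac14e^{-\varepsilon(x|y)_b}\le\sigma(x,y)\le e^{-\varepsilon(x|y)_b}\qquad(x\ne y).
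\end{equation}
Its completion is $Z$, and a sequence in $X$ converges to $a\in Z\setminus X$ exactly when it belongs to the class $a$; see \cite[Chapters 2 and 3]{BuSc}. The restriction of $\sigma$ to $Z\setminus X$ is a \emph{visual metric}.

A natural map $\varphi:Z\to\overline X$ is \emph{relatively $\eta$-quasisymmetric}, for a homeomorphism $\eta$ of $[0,\infty)$, if it maps $Z\setminus X$ onto $\partial X$ and
\[
\sigma(x,y)=t\,\sigma(x,z)\quad\Longrightarrow\quad d(\varphi x,\varphi y)\le\eta(t)\,d(\varphi x,\varphi z)
\]
for all $x,y,z\in Z$ such that $x\notin X$ or $y,z\notin X$.

\begin{rem}
In \cite{Zh} the boundary map is also required to be nonconstant. We prove that it is bijective in a uniform space, so this requirement is met whenever $\partial X$ has more than one point. For a uniform space such as $(0,1]$ it has to be omitted.
\end{rem}

\subsection{Visual properties}
The space $(X,k)$ is \emph{$K$-BoS-visual} with respect to $w$ if every point lies on a $K$-rough geodesic ray from $w$. Such a ray is a map $\gamma:[0,\infty)\to X$ with $\gamma(0)=w$ and $\big|k(\gamma(s),\gamma(t))-|s-t|\big|\le K$. The space is \emph{$K$-roughly starlike} with respect to $\xi$ if every point is within distance $K$ of a geodesic line with one end at $\xi$.

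\begin{lem}\label{near}
Assume Theorem \ref{T2}(1),(3) or Theorem \ref{T3}(1),(2), and let $L=e^{\varepsilon(3K+2\delta)}$. For each $x\in X$ there is $a\in Z\setminus X$ with $\sigma(a,x)\le Le^{-\varepsilon b(x)}$.
\end{lem}

\begin{proof}
In the first case, let $x=\gamma(t)$ lie on a $K$-rough geodesic ray from $w$. Then $(\gamma(s)|\gamma(s'))_w\ge s\wedge s'-3K/2$ and $b(x)\le t+K$. Thus $\{\gamma(n)\}$ is a Gromov sequence, and $(x|\gamma(n))_b\ge b(x)-3K$ for $n\ge t$.

In the second case, take a geodesic line with $\gamma(-\infty)=\xi$ and $k(x,\gamma(0))\le K$. Applying \eqref{bus} to the sequence $\{\gamma(-j)\}$ gives $b(\gamma(n))-b(x)\ge n-K-4\delta$. Since $k(x,\gamma(n))\le n+K$, we get $(x|\gamma(n))_b\ge b(x)-K-2\delta$.

In either case, take $a=\lim_{n\to\infty}\gamma(n)$ and use \eqref{vis}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
For each $n\ge2$, attach a segment $I_n$ of length $n^{-1/2}$ by one end to the point $1/n$ of $[0,1]$. With its length metric, the resulting comb $Y$ is compact and geodesic. The set $X=Y\setminus\{0,1\}$ is open and rectifiably connected, and $\partial X=\{0,1\}$.

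The space $(X,k)$ is a proper metric tree, so it is $0$-hyperbolic and its Gromov boundary consists of the geodesic rays from $w=1/2$. Each $I_n$ is compact, so the only such rays are the two halves of $(0,1)$. A sequence tends to the end of one of them exactly when its projection to $(0,1)$ tends to $0$ or $1$, respectively. Since the teeth shrink, the sequence itself then has that limit in $Y$. So the natural map exists and is a bijection between two-point boundaries, hence bilipschitz.

The arc from the tip of $I_n$ to $w$ passes through the point $1/n$, whose distance to $\partial X$ is $1/n$. For $n\ge8$ this point cuts the arc into two parts of length at least $n^{-1/2}$. Thus $A$-uniformity would force $A\ge\sqrt n$ for all $n\ge 8$. \qed

\section{The quasihyperbolic geometry of uniform spaces}\label{S4}

\subsection{Geodesics}

\begin{lem}\label{GO}
Let $X$ be locally $(\lambda,Q)$-quasiconvex. Then $X$ is $A$-uniform if and only if
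\begin{equation}\label{G}
k(x,y)\le c\log\frac{\rho(x,y)}{d(x)\wedge d(y)}+c\qquad(x,y\in X),
\end{equation}
where $c=c(A)\ge1$ and $A=A(c,\lambda,Q)$. If \eqref{G} holds and $m$ is a summit of $[x,y]$, then, with constants depending only on $c$,
\begin{equation}\label{summit}
\ell([x,z])\lesssim d(z)\quad\text{for }z\in[x,m],\qquad\text{and}\qquad d(m)\asymp\rho(x,y).
\end{equation}
\end{lem}

\begin{proof}
On the first half of an $A$-uniform arc from $x$ to $y$, the point $z$ at arc length $t$ from $x$ has $d(z)\ge t/A$ and $d(z)\ge d(x)-t$. Hence $(2A+1)d(z)\ge t+d(x)$. Integrating $1/d(z)$ over this half, and likewise over the other, gives \eqref{G}.

Now assume \eqref{G}, and let $z\in[x,m]$. Let $p$ be a summit of $[x,z]$, put $D=d(p)$, and let $q$ be the first point of $[z,m]$ with $d(q)=D$. Then $d(\cdot)\le D$ on $[x,q]$. For $u\in[x,q]$ and $T=k(u,q)$, \eqref{basic} gives $\rho(u,q)\le(1+T)D$, so
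\[
T\le c\log(1+T)+c\log\frac D{d(u)}+c\le\frac T2+c\log\frac D{d(u)}+O(1).
\]
That is, $d(u)\lesssim D\,e^{-k(u,q)/(2c)}$. Integrating over $u$ gives $\ell([x,q])\lesssim D$. Taking $u=p$ gives $k(p,z)\le k(p,q)\lesssim1$, so $D\lesssim d(z)$. This proves the first part of \eqref{summit}. By symmetry it also holds from the end $y$.

In particular, $\ell([x,y])\lesssim d(m)$, and so $r:=\rho(x,y)\lesssim d(m)$. If $d(m)>r$, choose $u\in[x,m]$ and $v\in[m,y]$ with $d(u)=d(v)=r$. Then $d(u,v)\le d(u,x)+r+d(y,v)\lesssim r$. By \eqref{G}, $k(u,m)\le k(u,v)\lesssim1$, and so $d(m)\lesssim r$. This completes \eqref{summit}.

To see that $[x,y]$ is a uniform arc, it remains to bound its length by a multiple of $d(x,y)$. We know that $\ell([x,y])\lesssim d(m)\lesssim d(x,y)+d(x)$. This suffices unless $d(x,y)<(\lambda\wedge\frac1{2Q})\,d(x)$. In that case $x$ and $y$ are joined by a curve of length at most $Q\,d(x,y)\le d(x)/2$. Hence $k(x,y)\le2Q\,d(x,y)/d(x)$, and $\ell([x,y])\le d(m)k(x,y)\lesssim d(x,y)$.
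\end{proof}

\subsection{Gromov products}
For the rest of this section $X$ is $A$-uniform. We say that $p$ \emph{lies above} $x$ if $d(x,p)\lesssim d(p)$. This implies $d(x)\lesssim d(p)$. In every application the implied constant depends only on $A$. By \eqref{summit}, a summit of $[x,y]$ lies above $x$ and $y$.

For every bounded set $F\subset X$ with at least two points there is $o\in X$ with
\begin{equation}\label{high}
\diam F\le4A\,d(o),\qquad d(x,o)\le5A\,d(o)\quad(x\in F).
\end{equation}
Indeed, take the midpoint of an $A$-uniform arc joining two points of $F$ at distance at least $\frac12\diam F$. Thus $o$ lies above every point of $F$.

\begin{lem}\label{pass}
If $p$ lies above $x$ and $d(p)\lesssim d(o)$, then every geodesic $[x,o]$ passes within $k$-distance $O(1)$ of $p$. Hence $k(x,o)\doteq k(x,p)+k(p,o)$.
\end{lem}

\begin{proof}
Let $m$ be a summit of $[x,o]$. Since $d(x)\lesssim d(p)\lesssim d(m)$, some $z\in[x,m]$ has $d(z)\asymp d(p)$. By \eqref{summit}, $d(z,p)\le d(z,x)+d(x,p)\lesssim d(p)$. Now \eqref{G} gives $k(z,p)\lesssim1$.
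\end{proof}

\begin{lem}\label{key}
If $o$ lies above $x$, $y$ and $z$, then
\[
(x|y)_o-(x|z)_o\le\theta\Big(\log\frac{\rho(x,z)}{\rho(x,y)}\Big),
\]
where $\theta(s)=\max\{s,cs\}+O(1)$.
\end{lem}

\begin{proof}
Suppose first that $s=\log\big(\rho(x,z)/\rho(x,y)\big)\ge0$. Let $m$ and $m'$ be summits of $[x,y]$ and $[x,z]$. By \eqref{summit},
\[
d(m)\asymp\rho(x,y)\le\rho(x,z)\asymp d(m')\lesssim d(o).
\]
Lemma \ref{pass} gives $k(x,o)\doteq k(x,m)+k(m,o)$ and $k(y,o)\doteq k(y,m)+k(m,o)$. Adding these, we get $(x|y)_o\doteq k(m,o)$. In the same way $(x|z)_o\doteq k(m',o)$.

Moreover, $m'$ lies above $m$, since $d(m,m')\le d(m,x)+d(x,m')\lesssim d(m')$. One more use of Lemma \ref{pass} gives
\[
(x|y)_o-(x|z)_o\doteq k(m,o)-k(m',o)\doteq k(m,m').
\]
By \eqref{basic} and \eqref{G}, the right side lies between $s-O(1)$ and $cs+O(1)$. The upper bound proves the lemma for $s\ge0$. The lower bound, with $y$ and $z$ interchanged, proves it for $s<0$.
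\end{proof}

\subsection{Proof of necessity in Theorems \ref{T2} and \ref{T3}}
Local quasiconvexity was noted in Section \ref{S2}. If $X$ is bounded, let $w$ be the point given by \eqref{high} for $F=X$, and put $o_n=w$ for all $n$. Then Theorem \ref{T2}(2) holds with $C=4A$. If $X$ is unbounded, fix any $w\in X$ and let $o_n$ be given by \eqref{high} for $F=B(w,n)$. Then $d(o_n)\to\infty$, and so $o_n\to\infty$. In both cases, $o_n$ lies above any given point once $n$ is large.

\smallskip
\emph{Hyperbolicity.} Given four points, adjoin a point $o$ lying above all of them. Let $x,y,z$ belong to the resulting set. One of $\rho(x,z)$ and $\rho(y,z)$ is at least $\rho(x,y)/2$, say the first. Lemma \ref{key} gives $(x|z)_o-(x|y)_o\le\theta(\log2)$. Thus \eqref{hyp} holds on this finite set at the base point $o$ with constant $\theta(\log2)$. It therefore holds at the other base points with $\delta=2\theta(\log2)$. Fix an admissible $\varepsilon\in(0,1)$ depending only on $\delta$.

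\smallskip
\emph{The natural map.} Put $g(x)=1/\rho(x,w)$ and $\chi(x,y)=\rho(x,y)g(x)g(y)$. Given $x,y\in X$, labelled so that $\rho(y,w)\le\rho(x,w)$, take $o$ above $x,y,w$. We have the identity
\[
(x|y)_w=\big[(x|y)_o-(x|w)_o\big]+\big[(w|w)_o-(w|y)_o\big].
\]
The numbers $s_1=\log\frac{\rho(x,w)}{\rho(x,y)}$ and $s_2=\log\frac{\rho(w,y)}{d(w)}$ are both at least $-\log2$. By Lemma \ref{key}, the $i$th bracket lies between $-\theta(-s_i)\ge s_i-O(1)$ and $\theta(s_i)\le cs_i+O(1)$. Since $s_1+s_2=-\log\big(d(w)\chi(x,y)\big)$, it follows that
\[
(x|y)_w\to\infty\quad\Longleftrightarrow\quad\chi(x,y)\to0.
\]
The triangle inequality for $\rho$ gives $|g(x)-g(y)|\le\chi(x,y)\le g(x)+g(y)$. So $g(x_n)$ converges for every Gromov sequence $\{x_n\}$. If the limit is $0$, then $x_n\to\infty$. Otherwise $\rho(x_i,x_j)\to0$, and $x_n$ converges to a point of $\partial X$.

Conversely, if $x_i\to a$ and $y_j\to a'$ with $a,a'\in\partial'X$, then $\chi(x_i,y_j)$ has a limit, which is zero exactly when $a=a'$. Hence taking $d$-limits defines a bijection $\varphi:X_k^*\to X\cup\partial'X$. It is continuous, being obtained by passage to the limit from the dense set $X$. In the unbounded case put $\xi=\varphi^{-1}(\infty)$, so that $\{o_n\}\in\xi$.

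\smallskip
\emph{Relative quasisymmetry.} Let $x,y,z\in X$ be distinct. Apply Lemma \ref{key} with $o=o_n$ and let $n\to\infty$, using \eqref{bus} in the unbounded case. This gives
\[
(x|y)_b-(x|z)_b\le\theta\Big(\log\frac{\rho(x,z)}{\rho(x,y)}\Big)+2\delta .
\]
By \eqref{vis}, there is $M=M(A)\ge1$ such that
\[
\frac{\sigma(x,z)}{\sigma(x,y)}\le\eta_0\Big(\frac{\rho(\varphi x,\varphi z)}{\rho(\varphi x,\varphi y)}\Big),\qquad\eta_0(t)=M\,(t^{\varepsilon}\vee t^{c\varepsilon}).
\]
By continuity this holds for all distinct $x,y,z\in Z$. If $x\notin X$ or $y,z\notin X$, then both values of $\rho$ are $d$-distances. So $\varphi$ is relatively $\eta$-quasisymmetric with $\eta(t)=1/\eta_0^{-1}(1/t)$. Triples with a repeated point are covered because $\eta(1)\ge1$.

\smallskip
\emph{The visual properties.} Fix $x\in X$, and choose $y_n\in X$ with $d(x,y_n)\le2d(x)$ and $d(y_n)\to0$. Then $x$ lies above $y_n$, and $d(x)\lesssim d(o_n)$ for large $n$. By Lemma \ref{pass}, a geodesic $\gamma_n$ from $o_n$ to $y_n$ can be parametrized so that $k(\gamma_n(0),x)\le K_0=K_0(A)$. By \eqref{basic}, $k(x,y_n)\to\infty$, and in the unbounded case also $k(x,o_n)\to\infty$. By the Arzel\`a--Ascoli theorem we may assume that $\gamma_n$ converges locally uniformly to a geodesic $\gamma$, and then $k(\gamma(0),x)\le K_0$.

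If $X$ is bounded, $\gamma$ is a ray from $w$. Replacing $\gamma(1)$ by $x$ and shifting the parameter gives a $(K_0+1)$-rough geodesic ray from $w$ through $x$.

If $X$ is unbounded, $\gamma$ is a line. For fixed $t>0$ and large $n$ we have $(\gamma_n(-t)|o_n)_{\gamma_n(0)}=t$, so $\liminf_n(\gamma(-t)|o_n)_x\ge t-K_0$. Thus $\{\gamma(-j)\}$ is equivalent to a subsequence of $\{o_n\}$, and $\gamma(-\infty)=\xi$. \qed

\section{Uniformity from Gromov hyperbolicity}\label{S5}

\subsection{Proof of sufficiency in Theorems \ref{T2} and \ref{T3}}
In Theorem \ref{T2}, $X$ is bounded by (2). In Theorem \ref{T3}, it is unbounded because the natural map $\varphi$ takes the value $\infty$. By Lemma \ref{GO}, it remains to prove \eqref{G}.

Let $x,y\in X$ be distinct, labelled so that $b(x)\ge b(y)$. Take the point $a$ given by Lemma \ref{near} for $x$, and put $a'=\varphi(a)\in\partial X$. Fix $\Lambda>1$ with $\eta(1/\Lambda)<1/e$. For $u,v\in X$,
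\begin{equation}\label{step}
d(a',v)\le e\,d(a',u)\quad\Longrightarrow\quad\sigma(a,v)\le\Lambda\,\sigma(a,u),
\end{equation}
since otherwise relative quasisymmetry would give $d(a',u)<d(a',v)/e$.

Let $n$ be the least positive integer with $d(a',y)\le e^nd(a',x)$. As $d(a',x)\ge d(x)$, we have
\begin{equation}\label{count}
n\le1+\log\Big(1+\frac{d(x,y)}{d(x)}\Big).
\end{equation}
Since $X$ is connected, there are points $x=x_0,x_1,\dots,x_n=y$ in $X$ with $d(a',x_i)=e^id(a',x)$ for $i<n$. Applying \eqref{step} $n$ times gives $\sigma(a,y)\le\Lambda^n\sigma(a,x)$. By \eqref{vis} and the choice of $a$,
\[
\tfrac14e^{-\varepsilon(x|y)_b}\le\sigma(x,y)\le\sigma(a,x)+\sigma(a,y)\le2L\Lambda^ne^{-\varepsilon b(x)}.
\]
Since $b(x)\ge b(y)$, we conclude that
\[
k(x,y)\le2\big(b(x)-(x|y)_b\big)\le\frac2\varepsilon\big(n\log\Lambda+\log(8L)\big).
\]
Together with \eqref{count}, this is \eqref{G} with $c$ depending only on $\delta$, $K$, $\varepsilon$ and $\eta$. \qed

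\begin{rem}
The constant $C$ of Theorem \ref{T2}(2) was not used, and that condition in fact follows from (4). For $a\in\partial_k^*X$ and $x\in X$, \eqref{vis} gives $\sigma(a,x)\le1\le4\sigma(a,w)$. Hence $d(\varphi a,x)\le\eta(4)\,d(\varphi a,w)$, and taking the infimum over $a$ yields $\diam X\le2\eta(4)\,d(w)$.
\end{rem}

\end{document}
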